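\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\allowdisplaybreaks
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\matS}{\mathrm{S}}
\newcommand{\matT}{\mathrm{T}}
\newcommand{\matV}{\mathrm{V}}
\newcommand{\PSL}{\mathrm{PSL}}
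\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ImNew}{Im}
\renewcommand{\Im}{\ImNew}
\DeclareMathOperator{\ReNew}{Re}
\renewcommand{\Re}{\ReNew}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title[]{Independence of the values of Kaneko's val function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{cycle integrals, val function, Kaneko--Shigeki conjecture, o-minimality, functional transcendence}
\subjclass{Primary 11F03, Secondary 11J91, 11A55, 03C64}

\begin{abstract}
Kaneko's val function assigns to a closed geodesic on the modular surface the average of the $j$-function along it. Kaneko and Shigeki conjectured that this average is real only when a symmetry forces it to be. We prove that, among geodesics of length at most $L$ whose continued fractions have bounded period, their conjecture has $O(e^{\varepsilon L})$ exceptions for every $\varepsilon>0$. More generally, outside an exceptional set of this size, the values at distinct unoriented geodesics satisfy no polynomial relation of bounded degree, in boundedly many variables, and of exponential height. With no restriction on the period, we show that real values have exponentially small density. The main tool is an Ax--Lindemann theorem for a Herglotz-type function attached to $j$.
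\end{abstract}

\maketitle

\section{Introduction}

The values of the elliptic modular function $j$ at imaginary quadratic points are algebraic integers, and they separate inequivalent points. Kaneko~\cite{Kan} proposed a counterpart at real quadratic points. Let $\Gamma\coloneqq\PSL_2(\Z)$, and let $M_0^!(\Gamma)=\C[j]$ be the space of weakly holomorphic modular functions. If $\gamma\in\Gamma$ is hyperbolic, with closed geodesic $C_\gamma$ of length $\ell(\gamma)$, put
\[
 I_f(\gamma)\coloneqq\int_{C_\gamma}f(\tau)\frac{|\dd\tau|}{\Im\tau},
 \qquad \val_f(\gamma)\coloneqq\frac{I_f(\gamma)}{\ell(\gamma)}
 \qquad(f\in M_0^!(\Gamma)).
\]
The \emph{val function} is $\val\coloneqq\val_j$. Writing $\gamma^\ast\coloneqq\smat{a&-b\\-c&d}$ for $\gamma=\smat{a&b\\c&d}$, Kaneko found the two relations
\begin{equation}\label{eq:symmetry}
 \val(\gamma^{-1})=\val(\gamma),\qquad \val(\gamma^\ast)=\overline{\val(\gamma)},
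\end{equation}
and he asked about the arithmetic nature of these numbers.

Later work has mainly concerned their size. Bengoechea--Imamo\u{g}lu~\cite{BI20} and Bengoechea--Herrero--Imamo\u{g}lu~\cite{BHI} obtained the optimal bounds for $\Re\val$. Let $\Pi(L)$ be the set of primitive hyperbolic conjugacy classes of length at most $L$, so that $\#\Pi(L)\sim e^L/L$. Matsusaka~\cite{Mat} proved that the values on $\Pi(L)$ concentrate at $720$. He also showed that the nonreal values concentrate there, provided that the following conjecture from~\cite{KS} is true.

\begin{conjecture}[Kaneko--Shigeki]\label{conj:KS}
If $\gamma\in\Gamma$ is hyperbolic, then $\val(\gamma)\in\R$ exactly when $\gamma^\ast$ is conjugate in $\Gamma$ to $\gamma$ or to $\gamma^{-1}$.
\end{conjecture}

We call such $\gamma$ \emph{symmetric}. Their values are real by \eqref{eq:symmetry}. The converse has been tested numerically on $\Pi(13)$ in~\cite{Mat}, and we know of no earlier bound for the number of exceptions. It is a case of a broader question: do the values of $\val$ satisfy any algebraic relation besides \eqref{eq:symmetry}? In this paper we show that relations of bounded complexity are confined to a very sparse set of classes.

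Put $\matT\coloneqq\smat{1&1\\0&1}$ and $\matV\coloneqq\smat{1&0\\1&1}$. Each hyperbolic class contains an element
\[
 \gamma_a\coloneqq\matT^{a_1}\matV^{a_2}\cdots\matT^{a_{N-1}}\matV^{a_N},
 \qquad a=(a_1,\ldots,a_N)\in\N^N,\quad N\text{ even},
\]
and $a$ is unique up to an even cyclic shift. We call $N$ the \emph{period}. For a primitive class it is the least even period of the continued fractions of the fixed points. Let $\Pi_N(L)\subset\Pi(L)$ consist of the classes of period at most $N$. For even $N$ it has $\asymp_N L^{N-1}e^{L/2}$ elements.

\begin{theorem}\label{thm:main1}
Let $f\in M_0^!(\Gamma)$ be nonconstant, and fix $N,k,d\in\N$ and $A,\varepsilon>0$. For each $L\geq1$ there is a set $E(L)\subset\Pi_N(L)$ with $\#E(L)\ll e^{\varepsilon L}$ that has the following property. If $[\gamma_1],\ldots,[\gamma_k]\in\Pi_N(L)\setminus E(L)$ and $[\gamma_\mu]\neq[\gamma_\nu^{\pm1}]$ for $\mu\neq\nu$, then
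\[
 P\bigl(\val_f(\gamma_1),\ldots,\val_f(\gamma_k)\bigr)\neq0
\]
for every nonzero $P\in\Z[X_1,\ldots,X_k]$ of degree at most $d$ with coefficients of absolute value at most $e^{AL}$.
\end{theorem}

The same argument gives the following statements for $j$.

\begin{theorem}\label{thm:main2}
Fix $N,d\in\N$ and $A,\varepsilon>0$. All but $O(e^{\varepsilon L})$ classes $[\gamma]\in\Pi_N(L)$ have these three properties.
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj:KS} holds for $\gamma$.
\item[(ii)] If $[\delta]\in\Pi_N(L)$ and $\val(\delta)=\val(\gamma)$, then $[\delta]=[\gamma^{\pm1}]$.
\item[(iii)] The number $\val(\gamma)$ is not a root of a nonzero integer polynomial of degree at most $d$ with coefficients of absolute value at most $e^{AL}$.
\end{enumerate}
\end{theorem}

For $N\geq2$ there are $\gg Le^{L/2}$ symmetric classes in $\Pi_N(L)$, since every $\matT^a\matV^b$ is symmetric. Thus, even among the classes with real value, the exceptions in (i) form a proportion $O(e^{-(1/2-\varepsilon)L})$. In one-parameter families we obtain finiteness.

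\begin{theorem}\label{thm:main3}
Let $N$ be even, and let $a_1,\ldots,a_N$ be polynomials, not all constant, that take values in $\N$ at all large integers. Then Conjecture~\ref{conj:KS} holds for $\gamma_{a(n)}$ for all sufficiently large $n$.
\end{theorem}

A typical class in $\Pi(L)$ has period of order $L$. Our last theorem covers all periods at once.

\begin{theorem}\label{thm:main4}
There is $\delta>0$ such that, uniformly for $y\in\R$,
\[
 \#\bigl\{[\gamma]\in\Pi(L):|\Im I_j(\gamma)-y|\leq e^{-L/8}\bigr\}\ll e^{(1-\delta)L}.
\]
In particular, $\val$ is real on $O(e^{(1-\delta)L})$ classes of $\Pi(L)$.
\end{theorem}

Hence almost all values are nonreal, and Matsusaka's concentration theorem for the nonreal values holds unconditionally.

Conjecture~\ref{conj:KS} itself remains open. By Sarnak's counts~\cite{Sar} it would give $O(L^2e^{L/2})$ real values on $\Pi(L)$, and we do not reach this bound. Nor do we prove that any individual value is transcendental. The implied constants in Theorems~\ref{thm:main1} and~\ref{thm:main2} are not made explicit.

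In Section~\ref{sec:herglotz}, we start from the decomposition formula of Bengoechea--Imamo\u{g}lu~\cite{BI19} and write $I_f(\gamma_a)$ as a sum of $2N$ values of one function $\Theta$. The model is the Herglotz function in Zagier's Kronecker limit formula~\cite{Zag}; see also the period functions of Lewis--Zagier~\cite{LZ}. In Section~\ref{sec:AL}, we use the natural boundary of $\Theta$, together with the Ax--Schanuel theorem of Pila--Tsimerman~\cite{PT}, to prove that cycle integrals are algebraically independent along algebraic families. Section~\ref{sec:counting} deduces Theorems~\ref{thm:main1}--\ref{thm:main3} from the Pila--Wilkie theorem~\cite{PW,Pil}, in the manner of Pila--Zannier~\cite{PZ}. Section~\ref{sec:real} proves Theorem~\ref{thm:main4}. The closest result we know to that theorem is the density statement, without a rate, of Dilsavor--Marshall Reber~\cite{DMR} for Anosov flows on compact manifolds. Our proof uses a four-term nonvanishing property in the spirit of Dolgopyat~\cite{Dol} and the counting argument of K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}.

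\section{A Herglotz-type function for cycle integrals}\label{sec:herglotz}

This section extends $a\mapsto I_f(\gamma_a)$ to real $a$. From now on, $f\in M_0^!(\Gamma)$ is nonconstant.

\subsection{Continued fractions}\label{ss:cf}

Let $N$ be even, read indices modulo $N$, and put $e_i\coloneqq(-1)^{i-1}$. For $a\in(0,\infty)^N$, let $x_i,y_i$ be the positive solutions of
\[
 x_i=a_i+\frac1{x_{i+1}},\qquad y_i=a_i+\frac1{y_{i-1}}.
\]
They are algebraic and real analytic functions of $a$. Put $\ell(a)\coloneqq2\sum_{i=1}^N\log x_i$.

Suppose that $a\in\N^N$. Then $\ell(a)=\ell(\gamma_a)$, and $a_i<x_i,y_i<a_i+1$. Consider the cyclic shift of $\gamma_a$ that begins with its $i$th run. Its attracting and repelling fixed points are $(x_i,-1/y_{i-1})$ for odd $i$, and $(1/x_i,-y_{i-1})$ for even $i$. Applying $\matS\colon x\mapsto-1/x$ to the repelling points, we see that
\begin{equation}\label{eq:reduced}
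 \parbox{0.82\textwidth}{each of the numbers $x_i^{e_i}$ and $y_i^{-e_i}$ is positive, has a negative Galois conjugate, and is $\Gamma$-equivalent to a fixed point of $\gamma_a$.}
\end{equation}
Conjugation by $\matS$ shows that $\gamma_a^{-1}$ is conjugate to $\gamma_{\bar a}$ and that $\gamma_a^\ast$ is conjugate to $\gamma_{a^\sharp}$, where
\[
 \bar a\coloneqq(a_N,\ldots,a_1),\qquad a^\sharp\coloneqq(a_2,\ldots,a_N,a_1).
\]

We say that hyperbolic elements $\gamma,\delta$ are \emph{unrelated} if no fixed point of $\gamma$ is $\Gamma$-equivalent to a fixed point of $\delta$. The stabilizer of a fixed point is infinite cyclic. So if $\gamma$ and $\delta$ are both primitive, or have equal length, then they are unrelated exactly when $[\delta]\neq[\gamma^{\pm1}]$.

\subsection{Summing the decomposition formula}

Let $\calA$ be the arc of the unit circle running from $e^{\pi i/3}$ to $e^{2\pi i/3}$, and put
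\[
 \varphi(w)\coloneqq\int_\calA\frac{f(z)}{z-w}\,\dd z.
\]
Bengoechea--Imamo\u{g}lu's formula~\cite{BI19,BHI}, in the form of~\cite[Section~3.1]{Mat}, states that
\begin{equation}\label{eq:BI}
 I_f(\gamma_a)=\sum\bigl(\varphi(w)-\varphi(\widetilde w)\bigr).
\end{equation}
The sum runs over the $a_1+\cdots+a_N$ cyclic shifts of $\gamma_a$ as a word in the letters $\matT,\matV$, and $w,\widetilde w$ are the attracting and repelling fixed points of the shift.

With $\psi$ the digamma function, define for $x>0$
\[
 \lambda_\pm(x)\coloneqq-\int_\calA f(z)\,\psi(x+1\mp z)\,\dd z,
 \qquad
 \Theta(x)\coloneqq\lambda_+(x)-\lambda_-(1/x).
\]

\begin{proposition}\label{prop:formula}
For $a\in\N^N$, the cycle integral $I_f(\gamma_a)$ equals
\begin{equation}\label{eq:formula}
 I_f(a)\coloneqq\sum_{i=1}^Ne_i\Bigl(\Theta(x_i^{e_i})-\Theta(y_i^{-e_i})\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
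Put $\varphi_\pm(w)\coloneqq\pm\varphi(\pm w)$. The substitution $z\mapsto-1/z$ reverses $\calA$ and gives $\varphi(w)+\varphi(-1/w)=\varphi(0)$, that is,
\begin{equation}\label{eq:phi}
 \varphi_\pm(w)-\varphi_\mp(1/w)=\pm\varphi(0).
\end{equation}
The pairs $(w,\widetilde w)$ that belong to the $i$th run are
\[
 \Bigl((m+1/x_{i+1})^{e_i},\ -(a_i-m+1/y_{i-1})^{e_i}\Bigr),\qquad1\leq m\leq a_i.
\]
Using \eqref{eq:phi} when $i$ is even, we find that this run contributes to \eqref{eq:BI} the amount
\[
 \sum_{m=1}^{a_i}\varphi_{e_i}(m+1/x_{i+1})+\sum_{m=0}^{a_i-1}\varphi_{-e_i}(m+1/y_{i-1}).
\]
Since $\lambda_\pm(x)-\lambda_\pm(x-1)=\varphi_\pm(x)$, both sums telescope. Adding over $i$ and reindexing gives
\[
 \sum_i\bigl(\lambda_{e_i}(x_i)-\lambda_{-e_i}(1/x_i)\bigr)
 +\sum_i\bigl(\lambda_{-e_i}(y_i)-\lambda_{e_i}(1/y_i)\bigr)
 -\sum_i\bigl(\varphi_{-e_i}(y_i)-\varphi_{e_i}(1/y_i)\bigr).
\]
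The last sum vanishes by \eqref{eq:phi}, because $\sum_ie_i=0$. It remains to note that $\lambda_e(x)-\lambda_{-e}(1/x)=e\,\Theta(x^e)$ for $e=\pm1$.
\end{proof}

We use \eqref{eq:formula} to define $I_f(a)$ for all $a\in(0,\infty)^N$.

\subsection{Continuation and definability}

The function $\Theta$ remembers $f$ through its analytic continuation.

\begin{lemma}\label{lem:split}
The function $\Theta$ extends to a holomorphic function $\Theta^+$ on $\C\setminus(-\infty,0]$. There is a holomorphic function $\Theta^-$ on $\C\setminus[0,\infty)$ such that
\[
 \Theta^+-\Theta^-=\begin{cases}2\pi i\,f&\text{on }\bbH,\\0&\text{on the lower half-plane}.\end{cases}
\]
\end{lemma}

\begin{proof}
The integrals defining $\Theta$ give a holomorphic function $\Theta_0$ on $\C^\times\setminus\calC$, where
\[
 \calC\coloneqq\bigcup_{m\geq1}\matS(\calA+m)\ \cup\ \bigcup_{m\geq1}(\calA-m).
\]
With the orientation inherited from $\calA$, this is a simple curve in $\bbH$ from $0$ through $e^{2\pi i/3}$ to $\infty$. It cuts $\bbH$ into a region $\bbH_-$ on its left, adjacent to the negative axis, and a region $\bbH_+$ on its right.

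The poles of $\psi$ are simple with residue $-1$. Their contributions to $\Theta_0(x)$ are, for $m\geq1$,
\[
 -\int_{\calA-m}\frac{f(\zeta)}{\zeta-x}\,\dd\zeta
 \quad\text{and}\quad
 -\int_\calA\frac{f(z)\,\dd z}{1/x+z+m}
 =-\int_{\matS(\calA+m)}f(\zeta)\Bigl(\frac1{\zeta-x}-\frac1\zeta\Bigr)\dd\zeta.
\]
So near any point of $\calC$, the function $\Theta_0$ differs by a holomorphic function from $-\int f(\zeta)(\zeta-x)^{-1}\dd\zeta$, taken over a subarc of $\calC$. Deforming the subarc, we see that $\Theta_0|_{\bbH_+}$ continues across $\calC$ as $\Theta_0+2\pi if$. Define $\Theta^+$ by adding $2\pi if$ to $\Theta_0$ on $\bbH_-$, and $\Theta^-$ by subtracting $2\pi if$ from $\Theta_0$ on $\bbH_+$.
\end{proof}

Van den Dries--Speissegger~\cite{DS} proved that the structure $\R_{\calG,\exp}$ is o-minimal. It defines $\exp$, the restricted analytic functions, and the germs at $0^+$ of the Borel sums of real power series that are multisummable in the positive direction; see also~\cite[Section~4]{PS}. Below, \emph{definable} refers to this structure, with $\C$ identified with $\R^2$.

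\begin{lemma}\label{lem:definable}
The function $\Theta$ is definable on $(0,\infty)$, and there $\Theta'(x)\ll x^{-1}$ and $\Theta''(x)\ll x^{-2}$.
\end{lemma}

\begin{proof}
The functions $\lambda_\pm$ are analytic near every point of $[0,\infty)$. Put $c_f\coloneqq-\int_\calA f(z)\,\dd z$. For large $x$, Gauss's integral for $\psi$ gives
\[
 \lambda_\pm(x)-c_f\log x=\int_0^\infty e^{-x\tau}b_\pm(\tau)\,\dd\tau,
 \qquad
 b_\pm(\tau)\coloneqq-\int_\calA f(z)\Bigl(\frac1\tau-\frac{e^{\pm z\tau}}{e^\tau-1}\Bigr)\dd z.
\]
The functions $b_\pm$ are holomorphic for $|\tau|<2\pi$ and for $\Re\tau>0$, and they are $O(e^{|\tau|})$ for $|\arg\tau|\leq\pi/4$. The same is true of $\overline{b_\pm(\bar\tau)}$. Hence the real and imaginary parts of $\lambda_\pm(x)-c_f\log x$, as functions of $1/x$, are Borel sums of real series that are $1$-summable in the positive direction. They are therefore definable near $1/x=0$, and smooth up to that point. Both assertions follow.
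\end{proof}

\section{An Ax--Lindemann theorem for cycle integrals}\label{sec:AL}

Let $K$ be the field of meromorphic germs at $s=0$ generated by the germs that are algebraic over $\C(s)$, and by the logarithms of those algebraic germs that are holomorphic and nonzero at $0$. Our goal in this section is the following result.

\begin{theorem}\label{thm:AL}
For $1\leq\nu\leq k$, let $a^{(\nu)}(s)$ be a nonconstant germ at $0$ of a real analytic algebraic map into $\R^{N_\nu}$, where $N_\nu$ is even. Suppose that $a^{(\nu)}(0)\in\N^{N_\nu}$ and that the elements $\gamma_\nu\coloneqq\gamma_{a^{(\nu)}(0)}$ are pairwise unrelated. Then the germs
\[
 G_\nu(s)\coloneqq I_f\bigl(a^{(\nu)}(s)\bigr),\qquad1\leq\nu\leq k,
\]
are algebraically independent over $K$.
\end{theorem}

We will continue a hypothetical relation until it meets a natural boundary, linearize it there, and then continue the linear relation back.

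\subsection{Modular functions near the boundary}

We use Pila--Tsimerman's theorem~\cite[Theorem~1.3]{PT} for one derivation. Let $(F,\partial)$ be a differential field of characteristic $0$ with constant field $C$. Let $z_i,j_i,j_i',j_i'',j_i'''\in F^\times$, for $1\leq i\leq n$, satisfy the third-order differential equation of $j$ together with
\[
 \partial j_i=j_i'\,\partial z_i,\qquad\partial j_i'=j_i''\,\partial z_i,\qquad\partial j_i''=j_i'''\,\partial z_i.
\]
Suppose that no $j_i$ is constant and that no two $j_i$ are linked by a modular polynomial. Then the elements $z_i,j_i,j_i',j_i''$ generate a field of transcendence degree at least $3n+1$ over $C$.

The passage to independent copies in the next proof is a standard device of differential algebra; compare~\cite{Asl}.

\begin{lemma}\label{lem:boundary}
Let $\Delta$ be a disc, $t_0\in\Delta$, and $M$ the field of meromorphic functions on $\Delta$. Let $z_1,\ldots,z_n$ be nonconstant holomorphic functions on $\Delta$ with $z_i(t_0)\in\R$. Assume that no identity $z_i=gz_{i'}$ holds with $i\neq i'$ and $g\in\GL_2^+(\Q)$. Let $U$ be a component of $\{t\in\Delta:z_1(t),\ldots,z_n(t)\in\bbH\}$ with $t_0\in\overline U$. Then the functions $j(z_1),\ldots,j(z_n)$ on $U$ are algebraically independent over $M$.
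\end{lemma}

\begin{proof}
We first show that each $j(z_i)$ is transcendental over $M$. A monic equation for it over $M$ would persist on the component $U'\supset U$ of $\{t\in\Delta:z_i(t)\in\bbH\}$. Near $t_0$, the boundary of $U'$ contains an arc on which $z_i$ is real and nonconstant. Choose a point of this arc at which $z_i$ is rational, $z_i'\neq0$, and the coefficients of the equation are holomorphic. Then $j(z_i)$ is bounded in $U'$ near that point, which is false.

Let $\mathbf j$ be the $3n$-tuple of the functions $j(z_i),j'(z_i),j''(z_i)$. The field $F\coloneqq M(\mathbf j)$ is closed under $\dd/\dd t$. Suppose that $\mathbf j$ satisfies a nontrivial polynomial relation over $M$. Its coefficients and the $z_i$ generate a field of finite transcendence degree $e$ over $\C$.

Let $F_R$ be the fraction field of the $R$-fold tensor power of $F$ over $M$ modulo a minimal prime. Minimal primes are differential ideals in characteristic $0$, so $F_R$ is a differential field generated by $R$ copies of $F$. By flatness, elements from two different copies that are transcendental over $M$ are algebraically independent over $M$. Thus no modular polynomial links $j$-coordinates from different copies. By hypothesis, none links two from the same copy. Pila--Tsimerman's theorem, applied to all $nR$ coordinates, gives
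\[
 3nR+1\leq e+(3n-1)R.
\]
This fails for $R\geq e$.
\end{proof}

Let $\calF$ be the field of meromorphic functions on $\bbH$ that are algebraic over $\C(j)$. It contains $f\circ g$ and $(f\circ g)'/j'$ for every $g\in\GL_2^+(\Q)$. In the setting of Lemma~\ref{lem:boundary}, let $M'$ be the field of meromorphic functions on $U$ that are algebraic over $M(j(z_2),\ldots,j(z_n))$. The fields $M'$ and $\calF\circ z_1$ are algebraically disjoint over $\C$ by the lemma. Since $\C$ is algebraically closed, they are linearly disjoint. Therefore, for $\mu_\alpha\in M'$ and $F_\alpha\in\calF$,
\begin{equation}\label{eq:separate}
 \sum_\alpha\mu_\alpha(t)F_\alpha(z_1(t))=0\quad\Longrightarrow\quad
 \sum_\alpha\mu_\alpha(t)F_\alpha(z)=0\ \text{ identically on }U\times\bbH.
\end{equation}

\begin{lemma}\label{lem:linear}
If $g_1,\ldots,g_n\in\GL_2^+(\Q)$ represent distinct cosets $\Gamma g_i$ modulo scalars, then $1,f\circ g_1,\ldots,f\circ g_n$ are linearly independent over $\C$.
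\end{lemma}

\begin{proof}
Take a relation in which every $f\circ g_i$ occurs. Scale the $g_i$ to be primitive integer matrices, and let $g_1$ have the largest determinant $D$. By the Smith normal form, after a change of variable in $\Gamma$ we may assume that $g_1z=Dz$. The other cosets have representatives $(az+b)/d$ with $ad\leq D$ and $0\leq b<d$, and none of them is $Dz$. Hence $a/d<D$ for each of them. Since $f$ has a pole at the cusp, $f(Dz)$ dominates all other terms as $\Im z\to\infty$, a contradiction.
\end{proof}

\subsection{Natural boundaries}

Let $w,\widetilde w$ be real irrational numbers. Let $\calG_0\subset\Gamma$ be a finite set that contains the identity and satisfies $gw>0>g\widetilde w$ for all $g\in\calG_0$. Given nonzero integers $n_g$, consider the germ at $w$ of
\begin{equation}\label{eq:Xi}
 \Xi(x)\coloneqq\sum_{g\in\calG_0}n_g\,\Theta(gx).
\end{equation}
Let $\Omega$ be the Riemann sphere with the points $g^{-1}0$ and $g^{-1}\infty$ removed, for $g\in\calG_0$. Let $\xi\colon[0,1]\to\Omega$ be a path starting at $w$. We say that $\Xi$ is \emph{blocked at time $s_0$} if it continues analytically along $\xi|_{[0,s_0)}$, the point $\xi(s_0)$ is real, and for $s<s_0$ close to $s_0$ we have $\xi(s)\in\bbH$ and the continuation is
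\[
 h+2\pi i\,mf,\qquad h\text{ holomorphic near }\xi(s_0),\quad m\in\Z\setminus\{0\}.
\]

\begin{lemma}\label{lem:blocked}
Along each such path, $\Xi$ either continues to the end or is blocked. Moreover, there is an open interval $J\subset\R\cap\Omega$ such that $\Xi$ is blocked at time $1$ whenever $\xi((0,1))\subset\bbH$ and $\xi(1)\in J$.
\end{lemma}

\begin{proof}
Put $\Xi^+(x)\coloneqq\sum_gn_g\Theta^+(gx)$ on $\C\setminus\R$. For $r\in\R\cap\Omega$, put
\[
 m(r)\coloneqq\sum_{gr<0}n_g,\qquad
 h_r(x)\coloneqq\sum_{gr>0}n_g\Theta^+(gx)+\sum_{gr<0}n_g\Theta^-(gx).
\]
The function $h_r$ is holomorphic near $r$. By Lemma~\ref{lem:split}, it equals $\Xi^+$ in the lower half-plane and $\Xi^+-2\pi i\,m(r)f$ in $\bbH$. The initial germ is $h_w$. So every germ reached by continuation is $\Xi^+$ in the lower half-plane, $h_r$ at a real point $r$, or $\Xi^++2\pi i\,nf$ with $n\in\Z$ in $\bbH$. The only obstruction is arrival at a real point $r$ from $\bbH$ with $n+m(r)\neq0$. This proves the first assertion.

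The arcs $g^{-1}((0,\infty))$ of $\mathbb P^1(\R)$ are distinct for distinct $g$. They are cut off by edges of the Farey tessellation, and these edges do not cross. Each arc contains $w$ and omits $\widetilde w$, so the arcs are nested. Let $g_0$ give the smallest one. Choose $J$ outside its closure and inside all the others. On $J$ we have $m(r)=n_{g_0}\neq0$, while $n=0$ along the paths in question.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AL}}

Suppose that $Q(G_1,\ldots,G_k)=0$, where $Q$ is a nonzero polynomial over $K$ of least possible total degree. Discarding the variables that do not occur, we may assume that
\[
 R_\nu\coloneqq(\partial_\nu Q)(G_1,\ldots,G_k)\neq0\qquad(1\leq\nu\leq k).
\]

\smallskip\noindent\emph{Step 1: grouping the terms.}
By \eqref{eq:formula}, we have $G_\nu=\sum_{u\in\calU_\nu}\pm\Theta(u)$, where $\calU_\nu$ is the list of the $2N_\nu$ algebraic germs $x_i^{e_i},y_i^{-e_i}$ attached to $a^{(\nu)}(s)$. The sign of a term is the sign of $u(0)-1$. Each list has a nonconstant member, since $a_i=x_i-1/x_{i+1}$.

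Let $Y$ be a compact Riemann surface on which $s$, all the $u$, and all algebraic germs entering the coefficients of $Q$ are meromorphic. Let $o\in Y$ be the point at which these germs are given. Let $\Sigma\subset Y\setminus\{o\}$ be the finite set of zeros and poles of the $u$ and of the functions whose logarithms enter $Q$. The coefficients of $Q$ continue meromorphically along every path from $o$ in $Y\setminus\Sigma$.

Call two nonconstant terms $u,u'$ equivalent if $u'=gu$ for some $g\in\Gamma$. Evaluating at $o$ and using \eqref{eq:reduced}, we see that each equivalence class $\fo$ meets only one list $\calU_{\nu(\fo)}$, because the $\gamma_\nu$ are unrelated. Choose a representative $x_\fo\in\fo$. The terms in $\fo$ add up to $\Xi_\fo(x_\fo)$, where $\Xi_\fo$ has the form \eqref{eq:Xi} with $w=x_\fo(o)$ and $\widetilde w$ its Galois conjugate. Here the inequalities $gw>0>g\widetilde w$ come from \eqref{eq:reduced}. The coefficients $n_g$ are nonzero because equal terms have equal signs. Thus
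\[
 G_\nu=\text{constant}+\sum_{\nu(\fo)=\nu}\Xi_\fo(x_\fo).
\]

\smallskip\noindent\emph{Step 2: the first obstruction.}
Fix one class $\fo_1$. Choose a path for $\Xi_{\fo_1}$ as in the second part of Lemma~\ref{lem:blocked} that avoids the finite set $x_{\fo_1}(\Sigma)$ at all positive times. Lift it through the branched covering $x_{\fo_1}$ to a path $p\colon[0,1]\to Y\setminus\Sigma$ with $p(0)=o$.

From here on, $s$ denotes the time along $p$. Lemma~\ref{lem:blocked} applies to every $\Xi_\fo$ along $x_\fo\circ p$. Let $s_0\in(0,1]$ be the first time at which some $\Xi_\fo$ is blocked, and let $\mathcal B$ be the set of classes blocked at that time. The germs $G_\nu$ and $R_\nu$, and the relation $Q(G)=0$, continue along $p|_{[0,s_0)}$.

Take a small coordinate disc $\Delta$ around $t_0\coloneqq p(s_0)$. Let $U$ be the component of $\{t\in\Delta:x_\fo(t)\in\bbH\text{ for all }\fo\in\mathcal B\}$ that contains $p(s)$ for $s<s_0$ close to $s_0$. On $U$,
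\begin{equation}\label{eq:local}
 G_\nu=h_\nu+2\pi i\sum_{\fo\in\mathcal B,\ \nu(\fo)=\nu}m_\fo\,f(x_\fo),
\end{equation}
where $h_\nu$ is holomorphic on $\Delta$ and $m_\fo\neq0$.

\smallskip\noindent\emph{Step 3: a linear relation.}
Choose representatives $z_1,\ldots,z_n$ for the functions $x_\fo$, $\fo\in\mathcal B$, modulo $\GL_2^+(\Q)$. They satisfy the hypotheses of Lemma~\ref{lem:boundary}. Let $\mathcal B_1$ consist of those $\fo\in\mathcal B$ with $x_\fo=g_\fo z_1$ for some $g_\fo\in\GL_2^+(\Q)$. Put
\[
 F_\nu(z)\coloneqq2\pi i\sum_{\fo\in\mathcal B_1,\ \nu(\fo)=\nu}m_\fo\,f(g_\fo z),\qquad F\coloneqq(F_1,\ldots,F_k).
\]
By \eqref{eq:local}, the entries of $G(t)-F(z_1(t))$ lie in $M'$, and so do the coefficients of $Q$. The function
\[
 Q\bigl(G(t)-F(z_1(t))+F(z)\bigr)
\]
vanishes for $z=z_1(t)$. By \eqref{eq:separate}, it vanishes for all $z\in\bbH$. Differentiating in $z$ at $z=z_1(t)$ gives
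\begin{equation}\label{eq:linear}
 \sum_{\nu=1}^kR_\nu(t)\,\frac{F_\nu'}{j'}\bigl(z_1(t)\bigr)=0\qquad\text{on }U.
\end{equation}

\smallskip\noindent\emph{Step 4: going back.}
The number $z_1(p(0))$ is real, and $z_1(p(s))\in\bbH$ for $s<s_0$ close to $s_0$. Let $s_1$ be the largest $s<s_0$ for which $z_1(p(s))$ is real. Then $z_1\circ p$ stays in $\bbH$ on $(s_1,s_0)$, so \eqref{eq:linear} continues backwards along this part of $p$.

Since $s_1<s_0$, the $R_\nu$ are meromorphic in a full disc around $p(s_1)$. We may therefore apply \eqref{eq:separate} at $p(s_1)$, with $n=1$. It shows that $\sum_\nu R_\nu(t)F_\nu'(z)=0$ identically in $t$ and $z$. Fix $t$ at which all $R_\nu(t)$ are finite and nonzero. Then
\[
 \sum_{\fo\in\mathcal B_1}R_{\nu(\fo)}(t)\,m_\fo\,f(g_\fo z)
\]
is constant in $z$. The cosets $\Gamma g_\fo$ are distinct because the $x_\fo$ are $\Gamma$-inequivalent. This contradicts Lemma~\ref{lem:linear}. \qed

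\section{Proofs of Theorems \ref{thm:main1}, \ref{thm:main2}, and \ref{thm:main3}}\label{sec:counting}

We need Pila's refinement~\cite[Theorem~3.6]{Pil} of the Pila--Wilkie theorem. Let $Z\subset\R^n$ be definable and let $\varepsilon>0$. Then there are finitely many definable families of \emph{blocks} contained in $Z$ such that, for every $B\geq1$, the points of $Z\cap\Z^n\cap[-B,B]^n$ are covered by $O(B^\varepsilon)$ of these blocks. A block is a connected definable manifold contained in a semialgebraic manifold of the same dimension. In particular, each of its points has a semialgebraic neighborhood in it.

\begin{proposition}\label{prop:count}
Fix $k,d\in\N$, even integers $N_1,\ldots,N_k\geq2$, and $\varepsilon>0$. Consider the tuples $(a^{(1)},\ldots,a^{(k)},P)$ with $a^{(\nu)}\in\N^{N_\nu}$ and $P\in\Z[X_1,\ldots,X_k]$ of degree at most $d$ such that the $\gamma_{a^{(\nu)}}$ are pairwise unrelated and
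\begin{equation}\label{eq:nondeg}
 P(v)=0,\qquad(\partial_1P)(v)\neq0,\qquad\text{where }v_\nu\coloneqq I_f(a^{(\nu)})/\ell(a^{(\nu)}).
\end{equation}
Among those whose entries and coefficients have absolute value at most $B$, the vector $a^{(1)}$ takes $O(B^\varepsilon)$ values.
\end{proposition}

\begin{proof}
Let $Z$ be the set of all solutions of \eqref{eq:nondeg} with $a^{(\nu)}\in[1,\infty)^{N_\nu}$ and $P$ a real polynomial of degree at most $d$. It is definable by Lemma~\ref{lem:definable}. Let $\pi$ be the projection to $a^{(1)}$. Let $\mathbf z$ be one of the tuples in the statement, and let $W\subset Z$ be a block containing it.

We claim that $\pi|_W$ is constant near $\mathbf z$. Otherwise, the Nash curve selection lemma~\cite[Proposition~8.1.13]{BCR} gives an analytic algebraic germ
\[
 s\longmapsto\bigl(a^{(1)}(s),\ldots,a^{(k)}(s),P_s\bigr)
\]
that equals $\mathbf z$ at $s=0$, lies in $W$ for small $s>0$, and has $a^{(1)}(s)$ nonconstant. The identity $P_s(v(s))=0$ then holds as an identity of germs. Let $\mathcal N\ni1$ be the set of $\nu$ for which $a^{(\nu)}(s)$ is nonconstant. For $\nu\notin\mathcal N$, substitute the constant $v_\nu$ for $X_\nu$ in $P_s$. This leaves a polynomial over $K$ in the variables $X_\nu$, $\nu\in\mathcal N$. Since $\ell(a^{(\nu)}(s))\in K^\times$, Theorem~\ref{thm:AL} shows that this polynomial is zero. Hence so is its derivative in $X_1$. At $s=0$ this contradicts \eqref{eq:nondeg}, and the claim follows.

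Let $W_0$ be the set of points of $W$ near which $\pi|_W$ is constant. The sets $W_0$ lie in finitely many definable families, so by o-minimality they have a bounded number of connected components. On each component, $\pi$ is constant. Thus each of the $O(B^\varepsilon)$ blocks contributes $O(1)$ values of $a^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $\ell(\gamma_a)\leq L$, then all $a_i\leq e^{L/2}$. Put $B\coloneqq d!\,e^{(A+1)L}$. Let $E(L)$ consist of the classes $[\gamma_{a^{(1)}}]\in\Pi_N(L)$ counted by Proposition~\ref{prop:count} for some $N_1,\ldots,N_k\leq N$. Applying that proposition with $\varepsilon/(A+1)$ in place of $\varepsilon$ gives $\#E(L)\ll e^{\varepsilon L}$.

Suppose that a polynomial $P$ as in the theorem vanishes at $v=(\val_f(\gamma_\nu))_\nu$. Among the partial derivatives of $P$ of all orders, choose one of least order that is nonzero at $v$. Its order is positive, so it has the form $\partial_\nu\widetilde P$, where $\widetilde P$ is a derivative of $P$ with $\widetilde P(v)=0$. The coefficients of $\widetilde P$ have absolute value at most $B$. After relabeling, we obtain $[\gamma_\nu]\in E(L)$, a contradiction.
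\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Part (ii) is Proposition~\ref{prop:count} with $P=X_1-X_2$. Part (iii) is Theorem~\ref{thm:main1} with $k=1$. If $\val(\gamma)$ is real, then $\val(\gamma^\ast)=\val(\gamma)$ by \eqref{eq:symmetry}. Since $\gamma^\ast$ has the same length and period as $\gamma$, part (ii) implies part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By \eqref{eq:symmetry}, the value $\val(\gamma_{a(n)})$ is real exactly when $s=n$ solves
\[
 I_j(a(s))=I_j(a(s)^\sharp).
\]
The set of large real solutions $s$ is definable, so it is bounded or contains a half-line. In the first case, the value is nonreal for large $n$, and the conjecture holds. In the second case, for each large $n$ the germs $I_j(a(n+s))$ and $I_j(a(n+s)^\sharp)$ coincide. By Theorem~\ref{thm:AL}, the elements $\gamma_{a(n)}$ and $\gamma_{a(n)}^\ast$ cannot be unrelated. They have equal length, so $\gamma_{a(n)}$ is symmetric.
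\end{proof}

\section{Sparsity of real val values}\label{sec:real}

We now take $f=j$ and prove Theorem~\ref{thm:main4}. The idea is that two independent changes in a long word never have exactly additive effects on $\Im I_j$, provided that they are of a suitable fixed type.

\subsection{A cocycle on words}

A \emph{syllable} is a pair in $\N^2$, and a \emph{word} is a finite sequence of syllables. For a word $\alpha=(a_1,\ldots,a_{2n})$, let $|\alpha|\coloneqq n$, and let $\bar\alpha$ be the word with the digits reversed. For $x\in[0,1]$, put
\[
 \alpha(x)\coloneqq\cfrac1{a_1+\cfrac1{\ddots+\cfrac1{a_{2n}+x}}},
\]
and let $q(\alpha)$ be the denominator of $\alpha(0)$. We use the standard facts
\begin{gather}
 \alpha(x)-\alpha(x')=\frac{x-x'}{q(\alpha)^2(1+\bar\alpha(0)x)(1+\bar\alpha(0)x')},\label{eq:contract}\\
 q(\bar\alpha)=q(\alpha)\geq2^{|\alpha|},\qquad q(\alpha)q(\beta)\leq q(\alpha\beta)\leq2q(\alpha)q(\beta),\qquad q(\alpha)\leq e^{\ell(\gamma_\alpha)/2}.\label{eq:q}
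\end{gather}

For a syllable $\tau=(a,b)$, define
\[
 c(\tau,x)\coloneqq\Im\Theta\Bigl(a+\frac1{b+x}\Bigr)-\Im\Theta\Bigl(\frac1{b+x}\Bigr).
\]
Extend $c$ to words by $c(\alpha\beta,x)=c(\alpha,\beta(x))+c(\beta,x)$. Let $x_\alpha\in[0,1]$ be the fixed point of $\alpha$, and put $h(\alpha)\coloneqq c(\alpha,x_\alpha)$. Then $h$ is invariant under cyclic permutation of syllables, and Proposition~\ref{prop:formula} reads
\[
 \Phi(\alpha)\coloneqq\Im I_j(\gamma_\alpha)=h(\alpha)+h(\bar\alpha).
\]

Write $\dot c\coloneqq\partial c/\partial x$, so that
\begin{equation}\label{eq:cdot}
 \dot c(\alpha\beta,x)=\dot c(\alpha,\beta(x))\,\beta'(x)+\dot c(\beta,x).
\end{equation}
By Lemma~\ref{lem:definable}, the first two derivatives of $c(\tau,\cdot)$ are bounded uniformly in $\tau$. By \eqref{eq:contract}, both $\beta'$ and $\beta''$ are $O(4^{-|\beta|})$. It follows that $\dot c(\alpha,\cdot)$ is bounded and Lipschitz uniformly in $\alpha$, and that
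\[
 \dot c(\alpha\beta,x)-\dot c(\beta,x)\ll4^{-|\beta|}.
\]
We may therefore define $\dot c(\omega,x)$ for a left-infinite word $\omega$ as the limit over its suffixes.

\begin{lemma}\label{lem:nondeg}
There are left-infinite words $\omega,\omega'$ and an irrational $r\in(0,1)$ with $\dot c(\omega,r)\neq\dot c(\omega',r)$.
\end{lemma}

\begin{proof}
Otherwise, by continuity, $\dot c(\omega,\cdot)$ is the derivative of a function $W$ independent of $\omega$. By \eqref{eq:cdot}, the difference $c(\tau,x)-W(x)+W(\tau(x))$ is then constant in $x$ for each syllable $\tau$. Hence $\Phi(\tau_1\cdots\tau_n)=\sum_i\Phi(\tau_i)$. This sum is zero, because each $\matT^a\matV^b$ is symmetric. But $\gamma_{(n,n,1,1)}$ is not symmetric for $n\geq2$, so its value is nonreal for large $n$ by Theorem~\ref{thm:main3}.
\end{proof}

\begin{lemma}\label{lem:twist}
There are distinct words $\sigma,\sigma'$ with $|\sigma|=|\sigma'|$ and constants $c_0,C_0>0$ with the following property. If
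\[
 \alpha=\alpha_0\sigma\alpha_1,\quad\alpha'=\alpha_0'\sigma'\alpha_1,\quad
 \beta=\beta_1\bar\sigma\beta_0,\quad\beta'=\beta_1\bar\sigma'\beta_0',
\]
and $\zeta$ is any nonempty word, then
\[
 \bigl|\Phi(\alpha\beta\zeta)-\Phi(\alpha'\beta\zeta)-\Phi(\alpha\beta'\zeta)+\Phi(\alpha'\beta'\zeta)\bigr|
 \geq\frac{c_0}{q(\alpha\beta)^2}-\frac{C_0}{q(\zeta)^2}.
\]
\end{lemma}

\begin{proof}
Take $\omega,\omega',r$ from Lemma~\ref{lem:nondeg}. Let $\xi\neq\xi'$ be the numbers in $(0,1)$ whose continued fraction digits are those of $\omega,\omega'$ read from right to left. For a large integer $n_0$, let $\rho,\rho'$ be the last $n_0$ syllables of $\omega,\omega'$, and let $\kappa$ be the first $n_0$ syllables of the continued fraction of $r$. Put
\[
 \sigma\coloneqq\rho\kappa,\qquad\sigma'\coloneqq\rho'\kappa,\qquad\mu\coloneqq\kappa\alpha_1\beta_1\bar\kappa.
\]
Thus $\zeta\alpha\beta=(\zeta\alpha_0\rho)\,\mu\,(\bar\rho\beta_0)$. The other three words factor in the same way, with the same $\mu$.

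The fixed point of $\zeta\alpha\beta$ lies in $\zeta([0,1])$, so
\[
 h(\alpha\beta\zeta)=c\bigl(\zeta\alpha\beta,\zeta(0)\bigr)+O(q(\zeta)^{-2}).
\]
Put $\eta\coloneqq(\bar\rho\beta_0\zeta)(0)$ and $\eta'\coloneqq(\bar\rho'\beta_0'\zeta)(0)$. By the cocycle relation, the alternating sum of the four values of $h$ is
\[
 \int_{\mu(\eta')}^{\mu(\eta)}\bigl(\dot c(\zeta\alpha_0\rho,x)-\dot c(\zeta\alpha_0'\rho',x)\bigr)\,\dd x+O(q(\zeta)^{-2}).
\]

Let $o(1)$ denote a quantity that tends to $0$ as $n_0\to\infty$, uniformly in all the other words. Both $\mu$ and $\bar\mu$ begin with $\kappa$. Hence $x=r+o(1)$ throughout the integral, and $\bar\mu(0)=r+o(1)$. Also $\eta=\xi+o(1)$ and $\eta'=\xi'+o(1)$. By \eqref{eq:contract}, the integral equals $(D+o(1))\,q(\mu)^{-2}$, where
\[
 D\coloneqq\frac{(\dot c(\omega,r)-\dot c(\omega',r))(\xi-\xi')}{(1+r\xi)(1+r\xi')}\neq0.
\]

The reversed word is $\bar\zeta\bar\beta\bar\alpha=(\bar\zeta\bar\beta_0\rho)\,\bar\mu\,(\bar\rho\bar\alpha_0)$, which has the same shape with $\bar\mu$ in place of $\mu$. The four reversed words therefore give the same main term, with the same sign. Altogether, the alternating sum of the values of $\Phi$ is
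\[
 (2D+o(1))\,q(\mu)^{-2}+O(q(\zeta)^{-2}).
\]
Now fix $n_0$ large and use $q(\mu)\leq q(\alpha\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main4}}

Put $X\coloneqq e^{L/2}$, which we may assume to be large. By \eqref{eq:q}, it suffices to show that there are $O(X^{2-2\delta})$ words $\upsilon$ with
\begin{equation}\label{eq:target}
 q(\upsilon)\leq X,\qquad|\Phi(\upsilon)-y|\leq X^{-1/4}.
\end{equation}
There are $O(X^2)$ words with $q\leq X$. Moreover,
\[
 \sum_{|\alpha|=i}q(\alpha)^{-3/2}\leq\Bigl(\sum_{a\geq1}a^{-3/2}\Bigr)^{2i}\leq7^i.
\]
Put $m\coloneqq|\sigma|$, and let $n$ be the largest integer with $7^{2mn}\leq X^{1/40}$. Then $n\asymp\log X$. We discard three sets of words.
\begin{itemize}
\item Those with $q(\upsilon)\leq X^{9/10}$. There are $O(X^{9/5})$ of them.
\item Those with $|\upsilon|\leq2mn$. There are $O(X^{3/2}7^{2mn})$ of them.
\item Those whose first $2mn$ syllables form a word $\chi$ with $q(\chi)>X^{1/10}$. Their number is $\ll\sum_\chi(X/q(\chi))^2\leq X^{2-1/20}7^{2mn}$.
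\end{itemize}
In total we lose $O(X^{2-1/40})$ words. Each remaining solution of \eqref{eq:target} has the form $\alpha\beta\zeta$ with
\[
 |\alpha|=|\beta|=mn,\qquad q(\alpha\beta)\leq X^{1/10},\qquad q(\zeta)\geq X^{4/5}/2.
\]
For each $\zeta$, let $E_\zeta$ be the set of pairs $(\alpha,\beta)$ that occur.

Let $\mathbf P(\alpha)$ be the length of the interval $\alpha([0,1])$. This is a probability measure on the words with $mn$ syllables, and $\mathbf P(\alpha)\asymp q(\alpha)^{-2}$. On $E_\zeta$ we have $q(\alpha)q(\beta)\leq X/q(\zeta)$. Therefore
\begin{equation}\label{eq:weights}
 \sum_\zeta\#E_\zeta\ll\sum_{q(\zeta)\leq X}\frac{X^2}{q(\zeta)^2}\,(\mathbf P\times\mathbf P)(E_\zeta)
 \ll X^2\log X\,\max_\zeta(\mathbf P\times\mathbf P)(E_\zeta).
\end{equation}

Cut $\alpha$ into $n$ segments of $m$ syllables, and call a segment \emph{free} if it is $\sigma$ or $\sigma'$. The \emph{cube} of $\alpha$ consists of the words obtained by choosing $\sigma$ or $\sigma'$ arbitrarily in each free segment. Define the cube of $\beta$ in the same way, using $\bar\sigma,\bar\sigma'$.

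Suppose that $\alpha\neq\alpha'$ lie in a cube $\mathcal Q$ and that $\beta\neq\beta'$ lie in a cube $\mathcal Q'$. Then the four pairs formed from them cannot all belong to $E_\zeta$. Indeed, apply Lemma~\ref{lem:twist} at the last segment where $\alpha,\alpha'$ differ and the first segment where $\beta,\beta'$ differ, exchanging names if necessary. If all four pairs belonged to $E_\zeta$, we would get
\[
 4X^{-1/4}\geq c_0X^{-1/5}-4C_0X^{-8/5},
\]
which is false for large $X$.

Let $\mathbf P_1,\mathbf P_2$ be the conditional measures on $\mathcal Q,\mathcal Q'$, and let $m_{\mathcal Q},m_{\mathcal Q'}$ be the masses of their largest atoms. We have just seen that distinct $\alpha,\alpha'\in\mathcal Q$ have at most one common partner $\beta\in\mathcal Q'$ in $E_\zeta$. The Cauchy--Schwarz inequality gives
\begin{align*}
 (\mathbf P_1\times\mathbf P_2)(E_\zeta)^2
 &\leq\sum_{\alpha,\alpha'\in\mathcal Q}\mathbf P_1(\alpha)\mathbf P_1(\alpha')\,
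 \mathbf P_2\{\beta:(\alpha,\beta),(\alpha',\beta)\in E_\zeta\}\\
 &\leq m_{\mathcal Q}+m_{\mathcal Q'}.
\end{align*}

By \eqref{eq:q}, there is a constant $p\in(0,1)$ with two properties. First, given the preceding segments, each segment is free with probability at least $p$. Second, given all the other segments, each of the two choices in a free segment has conditional probability at least $p$. By the second property, $m_{\mathcal Q}\leq(1-p)^e$ when $\mathcal Q$ has $e$ free segments. By the first, the $\mathbf P$-average of $(1-p)^e$ is at most $(1-p^2)^n$. The same bounds hold for $\mathcal Q'$. Averaging over the cubes, we obtain
\[
 (\mathbf P\times\mathbf P)(E_\zeta)^2\leq2(1-p^2)^n,
\]
uniformly in $\zeta$ and $y$. Since $n\asymp\log X$, the sum in \eqref{eq:weights} is $O(X^{2-2\delta})$ for some $\delta\in(0,1/80]$. This proves the theorem. \qed

\begin{thebibliography}{BCR98}

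\bibitem[Asl21]{Asl} V. Aslanyan, \emph{Ax--Schanuel and strong minimality for the $j$-function}, Ann. Pure Appl. Logic \textbf{172} (2021).

\bibitem[BHI25]{BHI} P. Bengoechea, S. Herrero, and \"O. Imamo\u{g}lu, \emph{Real part of cycle integrals and conjectures of Kaneko}, arXiv:2505.14500.

\bibitem[BI19]{BI19} P. Bengoechea and \"O. Imamo\u{g}lu, \emph{Cycle integrals of modular functions, Markov geodesics and a conjecture of Kaneko}, Algebra Number Theory \textbf{13} (2019), 943--962.

\bibitem[BI20]{BI20} P. Bengoechea and \"O. Imamo\u{g}lu, \emph{Values of modular functions at real quadratics and conjectures of Kaneko}, Math. Ann. \textbf{377} (2020), 249--266.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[DM23]{DMR} C. Dilsavor and J. Marshall Reber, \emph{A positive proportion Livshits theorem}, arXiv:2304.01372.

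\bibitem[Dol98]{Dol} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. (2) \textbf{147} (1998), 357--390.

\bibitem[DS00]{DS} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

\bibitem[Kan09]{Kan} M. Kaneko, \emph{Observations on the `values' of the elliptic modular function $j(\tau)$ at real quadratics}, Kyushu J. Math. \textbf{63} (2009), 353--364.

\bibitem[KS10]{KS} Kaneko and Shigeki, proceedings article, 2010; quoted here from \cite[Sections~1 and~5]{Mat}.

\bibitem[KST54]{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem[LZ01]{LZ} J. Lewis and D. Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. (2) \textbf{153} (2001), 191--258.

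\bibitem[Mat26]{Mat} T. Matsusaka, \emph{Distribution of Kaneko's val function}, arXiv:2609.00560.

\bibitem[PS25]{PS} A. Padgett and P. Speissegger, \emph{Definability of complex functions in o-minimal structures}, arXiv:2506.15119.

\bibitem[Pil11]{Pil} J. Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

\bibitem[PT16]{PT} J. Pila and J. Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

\bibitem[PW06]{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem[PZ08]{PZ} J. Pila and U. Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem[Sar07]{Sar} P. Sarnak, \emph{Reciprocal geodesics}, Analytic number theory, Clay Math. Proc., vol.~7, 2007, pp.~217--237.

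\bibitem[Zag75]{Zag} D. Zagier, \emph{A Kronecker limit formula for real quadratic fields}, Math. Ann. \textbf{213} (1975), 153--184.

\end{thebibliography}

\end{document}
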